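# A coupling proof of the transformation theorem for quantum Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schürmann, Skeide and Volkwardt showed that a counit-preserving \*-homomorphism $\kappa:\mathcal C\to\mathcal B$ between \*-bialgebras transforms Lévy processes on $\mathcal B$ into Lévy processes on $\mathcal C$ by infinitesimal convolution products, and that the transformation can be reversed if $\kappa$ is surjective. We give a short proof. Both processes are restrictions of one Lévy process on the free product $\mathcal B*\mathcal C$, and both directions of the theorem are instances of one estimate involving a single partition. We also show that a density assertion in the original statement, argued there only for surjective $\kappa$, is false in general.

## 1. The theorem

Algebras and their homomorphisms are unital. We write coproducts as $\sum x_{(1)}\otimes x_{(2)}$ and convolution as $\star$. Inner products are linear in the second variable.

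Let $(\mathcal B,\Delta,\delta)$ be a \*-bialgebra and $D$ a pre-Hilbert space with a unit vector $\Omega$. A *Lévy process* on $\mathcal B$ over $(D,\Omega)$ with *generator* $\psi$ is a family of \*-homomorphisms $j_{s,t}$, $0\le s\le t$, from $\mathcal B$ to the adjointable operators on $D$, with the following properties.

- **(L1)** For pairwise disjoint intervals $(s_i,t_i]$, the operators $j_{s_i,t_i}(b_i)$ commute, and the expectation $\langle\Omega,\cdot\,\Omega\rangle$ of their product is the product of their expectations.
- **(L2)** $j_{r,s}\star j_{s,t}=j_{r,t}$ and $j_{t,t}=\delta(\cdot)1$.
- **(L3)** $\langle\Omega,j_{s,t}(b)\Omega\rangle=\varphi_{t-s}(b)$, where $\varphi_h=\exp_\star(h\psi)$.

Condition (L3) is the usual reformulation of stationarity and continuity. For $I=[s,t]$ we also write $j_I=j_{s,t}$.

An *elementary product* over a partition $\alpha=\{s=t_0<\dots<t_n=t\}$ is an operator $j_{t_0,t_1}(b_1)\cdots j_{t_{n-1},t_n}(b_n)$. Applying it to $\Omega$ gives an *elementary vector*. The elementary vectors span the *cyclic subspace* $D_j$, and $j$ is *cyclic* if $D=D_j$.

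Put $h_i=t_i-t_{i-1}$, $|\alpha|=\max h_i$ and
$$q(\alpha)=\sum_i h_i^2\le (t-s)|\alpha| .$$
For a coalgebra $E$ and a linear map $f:E\to\mathcal B$, define, using the coproduct of $E$,
$$j^f_\alpha(x)=\sum j_{t_0,t_1}\big(f(x_{(1)})\big)\cdots j_{t_{n-1},t_n}\big(f(x_{(n)})\big).$$
For $s=t$ this is read as the counit of $x$ times $1$, and the estimates below are trivial.

**Theorem.** *Let $j$ be a cyclic Lévy process on $\mathcal B$ over $(D_j,\Omega)$ with generator $\psi$. Let $(\mathcal C,\Lambda,\lambda)$ be a \*-bialgebra and $\kappa:\mathcal C\to\mathcal B$ a \*-homomorphism with $\delta\kappa=\lambda$. Let $H_k\subset\overline{D_j}$ be the closed span of the elementary vectors with all $b_i\in\kappa(\mathcal C)$.*

**(1)** *There is a cyclic Lévy process $k$ on $\mathcal C$ over $(D_k,\Omega)$, with $D_k\subset H_k$ and generator $\psi\kappa$, such that*
$$\|j^\kappa_\alpha(c)\Omega-k_{s,t}(c)\Omega\|^2\le M\,q(\alpha) \tag{1}$$
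*for all $c\in\mathcal C$ and all partitions $\alpha$ of $[s,t]$. Moreover, for consecutive intervals $I_1,\dots,I_m$ and partitions $\alpha_i$ of $I_i$ with mesh tending to $0$,*
$$k_{I_1}(c_1)\cdots k_{I_m}(c_m)\Omega=\lim\, j^\kappa_{\alpha_1}(c_1)\cdots j^\kappa_{\alpha_m}(c_m)\Omega . \tag{2}$$
*The limits with $m=1$ determine $k$ up to unitary equivalence. The limits for all $m$ determine $D_k$ and $k$ exactly.*

**(2)** *Suppose that $\kappa$ is surjective or, more generally, that $\kappa(\mathcal C)$ is a subcoalgebra of $\mathcal B$. Let $\upsilon:\kappa(\mathcal C)\to\mathcal C$ be any linear map with $\kappa\upsilon=\mathrm{id}$. Then*
$$\|k^\upsilon_\alpha(b)\Omega-j_{s,t}(b)\Omega\|^2\le M\,q(\alpha) \tag{3}$$
*for all $b\in\kappa(\mathcal C)$, and $\overline{D_k}=H_k$. If $\kappa$ is surjective, then $\overline{D_k}=H_k=\overline{D_j}$.*

*The constants $M$ may depend on $c$, on $b$ and $\upsilon$, and on an upper bound $T$ for $t-s$, but not on $\alpha$.*

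Convergence as $|\alpha|\to0$ implies convergence along the net of partitions ordered by refinement. So this is the transformation theorem [SSV, Theorem 3.5], with two points to note.

*The reverse transformation.* In [SSV] it is written with a homomorphism $\tilde\kappa$ from the induced tensor bialgebra $\mathcal T(\ker\delta)$ to $\mathcal C$, and it is evaluated on $\mathcal B=\mathbb C1\oplus\ker\delta\subset\mathcal T(\ker\delta)$. By the definition of the induced coproduct, this copy of $\mathcal B$ is a subcoalgebra with coproduct $\Delta$. On it, $\tilde\kappa$ is a linear right inverse $\upsilon$ of $\kappa$. Hence the vector $\zeta_\alpha(b)$ of [SSV] is our $k^\upsilon_\alpha(b)\Omega$.

*Density.* Part 1 of [SSV, Theorem 3.5] asserts that $D_k$ is dense in $H_k$ for every $\kappa$. The proof there defers this to Part 2, where $\kappa$ is surjective. Without an extra hypothesis the assertion is false, as Section 5 shows. Every other assertion of that theorem is contained in the theorem above.

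## 2. Previous work and what is new

The only earlier proof of the general theorem that I know is the original one [SSV, Section 4]. It has five stages:

1. a Trotter-type estimate, uniform over families of functionals;
2. an estimate of $\langle j^\kappa_\alpha(c)\Omega,j^\kappa_\beta(d)\Omega\rangle$ for nested partitions $\alpha\subset\beta$, which applies stage 1 at two scales and on two different coalgebras;
3. a Cauchy net argument;
4. the construction of operators on the limit vectors, with a check that they are well defined and form a Lévy process;
5. for the reverse direction, an application of Part 1 to a tensor bialgebra, and a further estimate to identify the limit.

Voß [V] later treated a free analogue on the noncommutative unitary group, also with nested partitions and Cauchy nets.

The new idea here is to realize $j$ and $k$ together, as restrictions of one process on $\mathcal B*\mathcal C$, before considering any limit of vectors. Then $k$ is a Lévy process from the outset, the limit is known in advance, and $j$ and $k$ play symmetric roles. We keep only the simplest form of stage 1. Stages 2–5 are replaced by a standard algebraic construction and one short computation over a single partition (Lemma 2). The extension of Part 2 to subcoalgebra ranges, the counterexample, and the strong convergence in Section 6 also go beyond [SSV].

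Several ingredients are known. Lemma 1 is the telescoping argument from the Lie–Trotter formula. Liebscher and Skeide [LS] placed a candidate limit in a larger space in order to construct units in product systems. The positivity argument in Step 1 is that of Schürmann and Voß [SV, Section 3]. The inductive limit in Step 1 is the usual construction of a process from its semigroup ([ASW], [S, Proposition 1.9.5]). Writing inner products as convolutions, as in (4), is taken from [SSV].

We prove all that we need of these. Apart from textbook facts about states and free products, we use only the *fundamental theorem of coalgebras* [Sw]: every element of a coalgebra lies in a finite-dimensional subcoalgebra. In particular, a convolution exponential $\varphi_h(b)$ is an entire function of $h$, equal to $\delta(b)+h\psi(b)+O(h^2)$. All $O$-terms are uniform for $h\in[0,T]$.

## 3. Preliminaries

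For a Lévy process $j$, let $\mathcal A_I$ be the span of the elementary products over partitions of $I$. Using (L2) and inserting factors $j_{s,t}(1)=1$, any finitely many elementary products can be rewritten as sums of elementary products over one common partition. The rewriting does not depend on $j$. Over a common partition, (L1) says that products, adjoints and expectations are computed factor by factor.

Thus each $\mathcal A_I$ is a \*-algebra, and $j$ restricts to a cyclic process on $D_j$. Two further standard facts follow.

**(F1)** *Two cyclic processes with the same generator are unitarily equivalent, by the map that matches their elementary vectors.*

Indeed, the inner product of two elementary vectors over a common partition is $\prod_i\varphi_{h_i}(b_i^*b_i')$ for either process.

**(F2)** *Let $I_1,\dots,I_m$ be consecutive intervals and $X_i^\nu,X_i\in\mathcal A_{I_i}$. If $X_i^\nu\Omega\to X_i\Omega$ for each $i$, then $X_1^\nu\cdots X_m^\nu\Omega\to X_1\cdots X_m\Omega$.*

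Indeed, for $Y_i\in\mathcal A_{I_i}$, (L1) gives
$$\|Y_1\cdots Y_m\Omega\|^2=\langle\Omega,Y_1^*Y_1\cdots Y_m^*Y_m\Omega\rangle=\prod_i\|Y_i\Omega\|^2 .$$
Now replace the $X_i^\nu$ by the $X_i$ one at a time.

**Lemma 1.** *Let $P,Q$ be functions from $[0,T]$ to a finite-dimensional algebra, both of the form $1+hL+O(h^2)$ with the same $L$. For any norm there is a constant $M$ such that, whenever $h_i\ge0$ and $\sum h_i\le T$,*
$$\|P_{h_1}\cdots P_{h_n}-Q_{h_1}\cdots Q_{h_n}\|\le M\sum_i h_i^2 .$$

*Proof.* All norms are equivalent, so use an operator norm in the left regular representation. Choose $N$ with $\|P_h\|,\|Q_h\|\le e^{Nh}$ and $\|P_h-Q_h\|\le Nh^2$. The difference equals
$$\sum_i P_{h_1}\cdots P_{h_{i-1}}(P_{h_i}-Q_{h_i})Q_{h_{i+1}}\cdots Q_{h_n},$$
so $M=Ne^{NT}$ works. ∎

## 4. Proof of the theorem

### Step 1. A process on the free product

Let $A=\mathcal B*\mathcal C$ be the free product of unital \*-algebras, with canonical maps $\iota_{\mathcal B}$ and $\iota_{\mathcal C}$. Its universal property gives \*-homomorphisms $\Delta_A:A\to A\otimes A$, $\varepsilon:A\to\mathbb C$ and $\pi:A\to\mathcal B$ with
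$$\Delta_A\iota_{\mathcal B}=(\iota_{\mathcal B}\otimes\iota_{\mathcal B})\Delta,\qquad \varepsilon\iota_{\mathcal B}=\delta,\qquad \pi\iota_{\mathcal B}=\mathrm{id},$$
$$\Delta_A\iota_{\mathcal C}=(\iota_{\mathcal C}\otimes\iota_{\mathcal C})\Lambda,\qquad \varepsilon\iota_{\mathcal C}=\lambda,\qquad \pi\iota_{\mathcal C}=\kappa .$$
Coassociativity, the counit laws and the equation $\delta\pi=\varepsilon$ are identities between homomorphisms. They hold on the images of $\mathcal B$ and $\mathcal C$, hence on $A$. So $A$ is a \*-bialgebra, and $\iota_{\mathcal B},\iota_{\mathcal C}$ are \*-bialgebra morphisms.

*There is a Lévy process $J$ on $A$ with generator $\psi\pi$.* This is a case of the usual existence theorem, but it has the following short direct proof.

Put $\Phi_t=\exp_\star(t\,\psi\pi)$. Both $\Phi_h$ and the state $\varphi_h\pi$ equal $\varepsilon+h\,\psi\pi+O(h^2)$ pointwise. Lemma 1, applied in the dual algebra of each finite-dimensional subcoalgebra of $A$, gives
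$$(\varphi_{t/n}\pi)^{\star n}\to\Phi_t\quad\text{pointwise.}$$
A convolution of states is a state, being a tensor product of states composed with a \*-homomorphism. Hence every $\Phi_t$ is a state.

For a finite set $\gamma=\{0=t_0<\dots<t_n\}$, let $A_\gamma=A^{\otimes n}$, with one factor for each interval, and give it the state $\Phi_{h_1}\otimes\dots\otimes\Phi_{h_n}$. For $\gamma\subset\gamma'$, map $A_\gamma$ to $A_{\gamma'}$ by applying to each factor the iterated coproduct that matches the subdivision of its interval, and by putting $1$ in the factors beyond $t_n$. These \*-homomorphisms form an inductive system by coassociativity. They preserve the states because $\Phi_h\star\Phi_{h'}=\Phi_{h+h'}$.

Let $(D,\Omega)$ be the GNS space of the algebraic inductive limit. For $s<t$, let $J_{s,t}(a)$ represent the element of $A_{\{0,s,t\}}$ that has $a$ in the factor of $[s,t]$ and $1$ elsewhere. Put $J_{t,t}=\varepsilon(\cdot)1$. Then (L1) and (L3) hold because we used tensor products and product states, and (L2) holds by the choice of the connecting maps.

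### Step 2. The comparison lemma

**Lemma 2.** *Let $E$ be a coalgebra and let $f,g:E\to A$ be counit-preserving linear maps with $\pi f=\pi g$. For $x\in E$ and $T>0$ there is a constant $M$ such that*
$$\|J^f_\alpha(x)\Omega-J^g_\alpha(x)\Omega\|^2\le M\,q(\alpha)$$
*for every partition $\alpha$ of an interval of length at most $T$.*

*Proof.* Passing to a subcoalgebra that contains $x$, we may assume that $E$ is finite-dimensional. The sesquilinear forms on $E$ then form a finite-dimensional algebra under
$$(P\star Q)(y,z)=\sum P(y_{(1)},z_{(1)})\,Q(y_{(2)},z_{(2)}).$$
Its unit is $(y,z)\mapsto\overline{\varepsilon_E(y)}\,\varepsilon_E(z)$, where $\varepsilon_E$ is the counit of $E$.

For $u,v\in\{f,g\}$, put $P^{uv}_h(y,z)=\Phi_h\big(u(y)^*v(z)\big)$. By (L1) and (L3),
$$G^{uv}:=\langle J^u_\alpha(x)\Omega,J^v_\alpha(x)\Omega\rangle=(P^{uv}_{h_1}\star\dots\star P^{uv}_{h_n})(x,x). \tag{4}$$
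Since $u$ and $v$ preserve counits and $\pi$ is a \*-homomorphism,
$$P^{uv}_h=1+hL+O(h^2),\qquad L(y,z)=\psi\big((\pi u(y))^*\,\pi v(z)\big).$$
As $\pi f=\pi g$, the form $L$ is the same for all four pairs $(u,v)$. By Lemma 1, the four numbers $G^{uv}$ differ from one another by at most a constant times $q(\alpha)$. The squared norm in question is $(G^{ff}-G^{fg})+(G^{gg}-G^{gf})$. ∎

### Step 3. Both parts of the theorem

Because $\iota_{\mathcal B}$ and $\iota_{\mathcal C}$ are \*-bialgebra morphisms, $(J_{s,t}\iota_{\mathcal B})$ and $(J_{s,t}\iota_{\mathcal C})$ are Lévy processes over $(D,\Omega)$. Their generators are $\psi$ and $\psi\kappa$.

By (F1), we may identify the first process, on its cyclic subspace, with $j$ on $D_j$. Then $\overline{D_j}$ is a closed subspace of $\overline D$. **Define $k$ to be the second process, on its cyclic subspace $D_k$.** By (L2), every partition $\alpha$ of $[s,t]$ satisfies
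$$J^{\iota_{\mathcal B}}_\alpha(b)\Omega=j_{s,t}(b)\Omega,\qquad J^{\iota_{\mathcal C}}_\alpha(c)\Omega=k_{s,t}(c)\Omega .$$

*Part 1.* Apply Lemma 2 with
$$E=\mathcal C,\qquad f=\iota_{\mathcal B}\kappa,\qquad g=\iota_{\mathcal C}.$$
Here $\pi f=\pi g=\kappa$, and both maps preserve counits because $\varepsilon=\delta\pi$. The conclusion is (1).

Fact (F2), applied to $J$, now gives (2). The left sides of (2) span $D_k$, and the approximating vectors lie in $H_k$. Hence $D_k\subset H_k$.

For uniqueness, let $k'$ be another cyclic process with $k'_{s,t}(c)\Omega=k_{s,t}(c)\Omega$. It has the same generator, so it is unitarily equivalent to $k$ by (F1). If it also satisfies (2), this unitary fixes every elementary vector, so $D_{k'}=D_k$ and $k'=k$.

*Part 2.* Apply Lemma 2 with
$$E=\kappa(\mathcal C),\qquad f=\iota_{\mathcal C}\upsilon,\qquad g=\iota_{\mathcal B}|_E .$$
Here $\pi f=\pi g$ is the inclusion of $E$ in $\mathcal B$, so both maps again preserve counits. The conclusion is (3).

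By (F2), applied to $J$, each vector $j_{I_1}(b_1)\cdots j_{I_m}(b_m)\Omega$ with consecutive $I_i$ and $b_i\in\kappa(\mathcal C)$ is the limit of the vectors
$$k^\upsilon_{\alpha_1}(b_1)\cdots k^\upsilon_{\alpha_m}(b_m)\Omega\in D_k.$$
So $H_k\subset\overline{D_k}$, and equality follows from Part 1. If $\kappa$ is surjective, then $H_k=\overline{D_j}$ by definition. The theorem is proved. ∎

## 5. Density fails for general $\kappa$

Let $\mathcal B=\mathcal C=\mathbb C[x]$, with $x^*=x$, $\Delta x=x\otimes1+1\otimes x$ and $\delta(p)=p(0)$. Let $W$ be standard Brownian motion. Take for $D_j\subset L^2$ the polynomials in the variables $W_t$, with $\Omega=1$, and let $j_{s,t}(p)$ be multiplication by $p(W_t-W_s)$. This is a cyclic Lévy process with generator $\psi(p)=p''(0)/2$.

The map $\kappa(p)(x)=p(x^2)$ is a counit-preserving \*-homomorphism, and $\psi\kappa(p)=p'(0)$. This is the generator of the deterministic process $p\mapsto p(t-s)$ on a one-dimensional space. By (F1), every cyclic process with generator $\psi\kappa$ has $D_k=\mathbb C\Omega$.

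However, $H_k$ contains the linearly independent vectors $1$ and $W_1^2$. So $D_k$ is not dense in $H_k$.

The same example shows that the order in (1) is optimal, since
$$\|j^\kappa_\alpha(x)\Omega-k_{s,t}(x)\Omega\|^2=\mathbb E\Big(\sum_i(W_{t_i}-W_{t_{i-1}})^2-(t-s)\Big)^2=2q(\alpha).$$

## 6. A complement: strong convergence

This section is not needed for the theorem. Extend $j$ and $k$ to the common invariant domain $D$ as $J\iota_{\mathcal B}$ and $J\iota_{\mathcal C}$.

**Proposition.** *We have $D_j\subset D\subset\overline{D_j}$. For every $\xi\in D$ and $c\in\mathcal C$, $j^\kappa_\alpha(c)\xi\to k_{s,t}(c)\xi$ along the net of partitions of $[s,t]$.*

*Proof.* Lemma 2 with $E=A$, $f=\iota_{\mathcal B}\pi$ and $g=\mathrm{id}$, followed by (F2), gives $D\subset\overline{D_j}$.

Next apply Lemma 2 to the tensor product coalgebra $E=\mathcal C\otimes A$, with $f(c\otimes a)=\iota_{\mathcal B}(\kappa(c))\,a$ and $g(c\otimes a)=\iota_{\mathcal C}(c)\,a$. By (L1) and (L2),
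$$J^f_\alpha(c\otimes a)=j^\kappa_\alpha(c)J_{s,t}(a),\qquad J^g_\alpha(c\otimes a)=k_{s,t}(c)J_{s,t}(a).$$
This proves the claim for $\xi=J_{s,t}(a)\Omega$.

A general $\xi$ is a sum of elementary vectors of $J$ over a partition $\gamma$ that contains $s$ and $t$. Let $I_1,\dots,I_m$ be the intervals of $\gamma$ inside $[s,t]$. Once $\alpha\supset\gamma\cap[s,t]$, we have
$$j^\kappa_\alpha(c)=\sum\prod_i j^\kappa_{\alpha\cap I_i}(c_{(i)}),\qquad k_{s,t}(c)=\sum\prod_i k_{I_i}(c_{(i)}),$$
with the same finite sum, independent of $\alpha$. The case just proved, applied on each $I_i$, and (F2) finish the proof. ∎

## References

[ASW] L. Accardi, M. Schürmann, W. von Waldenfels, *Quantum independent increment processes on superalgebras*, Math. Z. 198 (1988), 451–477.

[LS] V. Liebscher, M. Skeide, *Constructing units in product systems*, Proc. Amer. Math. Soc. 136 (2008), 989–997; arXiv:math/0510677.

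[S] M. Schürmann, *White Noise on Bialgebras*, Lecture Notes in Math. 1544, Springer, 1993.

[SSV] M. Schürmann, M. Skeide, S. Volkwardt, *Transformations of Lévy processes*, arXiv:0712.3504. All numbering and comments above refer to the version revised in January 2008. I have not compared the journal version, *Transformations of quantum Lévy processes on Hopf algebras*, Commun. Stoch. Anal. 4 (2010).

[SV] M. Schürmann, S. Voß, *Schoenberg correspondence on dual groups*, arXiv:1210.1830.

[Sw] M. E. Sweedler, *Hopf Algebras*, Benjamin, 1969.

[V] S. Voß, *Unitary cocycles and processes on the full Fock space*, arXiv:1302.2832.
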